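\documentclass[letterpaper,10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cT}{\mathcal{T}}
\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\thesubsection}{\thesection-\Alph{subsection}}

\title{\bf Wireless Erasure Networks With End-to-End Feedback:\\ Ergodic Stability and Optimal Backlog}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a wireless erasure network with $n$ relays in which no node codes and the only feedback is the destination's acknowledgment of each packet. Smith and Hassibi proved, for Poisson timing and memoryless erasures, that sending a random buffered packet is stable whenever the arrival rate $\lambda$ is below the min-cut $C$. This paper extends their theorem to stationary ergodic arrivals, schedules, erasures and feedback delays, which settles their slotted-time conjecture. In the Poisson model, their strategy has worst-case mean backlog $\Theta((C-\lambda)^{-(n+1)})$. We give a strategy with the same feedback and headers whose backlog has the optimal order $(C-\lambda)^{-1}$ on every network. It is not told the topology, the erasure probabilities or $\lambda$. When the minimum cut is unique, the optimal leading constant can be approached as well. Finally, every uncoded strategy with this feedback has backlog exponential in $n$ on a line network.
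\end{abstract}

\section{Introduction}

On a single erasure channel, acknowledgments solve two problems at once. A sender that repeats its oldest packet until it gets through operates at capacity, however the erasures are correlated. Its queue is also as short as possible. This paper asks how much of that survives in a network whose nodes do no coding and hear feedback only from the final destination.

Smith and Hassibi \cite{SH} studied the following \emph{random strategy}. Each node stores every packet it hears, sends a uniformly chosen stored packet at each opportunity, and deletes a packet when the destination acknowledges it. With Poisson timing and memoryless erasures, they proved stability for every arrival rate $\lambda$ below the min-cut $C$. They conjectured the same for slotted time and left temporally correlated erasures open. They gave no bound on the queue lengths, and expected that better delay would need more coordination and feedback.

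With network coding, the min-cut was shown to be achievable in \cite{Dana}. The scheme of \cite{Lun} needs only that receptions have long-run rates, so it already covers correlated erasures. Both schemes rely on coding at the relays.

Short queues are known under richer feedback. The diversity backpressure algorithm of \cite{NU} has backlog $O(1/(C-\lambda))$, but the receivers of each transmission must report to its sender, which then appoints one forwarder. For a one-hop broadcast channel, \cite{SSM} obtains the same order using coding and feedback from every receiver.

In contrast, we keep the restrictions of \cite{SH}: no coding, a header that is only a packet number, and acknowledgments only from the destination. The results are as follows.
\begin{itemize}
\item The random strategy is stable below the min-cut in every stationary ergodic environment, with arbitrary feedback delays of finite mean (Theorem~\ref{th:ergodic}).
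\item Its mean backlog in the Poisson model is $O((C-\lambda)^{-(n+1)})$, where $n$ is the number of relays. The exponent is sharp (Theorem~\ref{th:random}).
\item A different choice of which packet to send gives backlog $O(1/(C-\lambda))$. No uncoded strategy has a better order, even if it sees all the buffers (Theorem~\ref{th:poll}).
\item On a line, every strategy under these restrictions has backlog exponential in $n$, at every positive rate (Theorem~\ref{th:exp}).
\end{itemize}
Link-level feedback is therefore unnecessary for the optimal dependence on the load, but it improves the dependence on network size exponentially.

\section{Network Model and Notation}

The network has a source $0$, relays $1,\dots,n$ and a destination $d$. It starts empty at time $0$. Packets are numbered $1,2,\dots$ in order of arrival at the source. A node keeps one copy of every packet it receives until it hears that packet acknowledged. Let $Q(t)$ be the number of undelivered packets and $q_i(t)$ the number of these held by node $i$, so that $q_0=Q$. The \emph{mean backlog} is
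\[
B=\limsup_{t\to\infty}\frac1t\int_0^t \E Q(u)\,du .
\]
The integral is the expected total time spent in the network by all packets, so $B/\lambda$ measures mean delay as in Little's law.

The \emph{Poisson model} is that of \cite{SH}. Arrivals are Poisson with rate $\lambda>0$. Each of the nodes $0,\dots,n$ has transmission opportunities at the points of a unit-rate Poisson process. A packet sent by $i$ reaches $j$ with probability $\mu_{ij}=1-\epsilon_{ij}$. All of these are independent. When $d$ receives a packet, every node learns its number at once. A \emph{link} is a pair with $\mu_{ij}>0$.

In the \emph{ergodic model}, the environment is a doubly infinite, time-ordered sequence of events. Simultaneous events are allowed and are listed in some order. An event is an arrival or an opportunity. An opportunity specifies a sender $i$, the set $W$ of nodes that will receive what $i$ sends, and nonnegative delays. These are the times until the copy enters each buffer in $W$ and, if $d\in W$, the times until each node hears the acknowledgment. Nodes discard copies of packets that they have heard acknowledged. We assume only that
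\begin{itemize}
\item the environment is stationary and ergodic under the unit time shift, and independent of the nodes' random choices;
\item the number of events in a unit interval, and the sum of their delays, have finite means.
\end{itemize}
Here $\lambda$ is the mean number of arrivals per unit time. In defining $Q$ and $q_i$, we count a packet as held by the nodes of $W$, and as delivered if $d\in W$, from the moment it is sent.

An \emph{ACK-only strategy} tells each node, at each opportunity, to send one packet from its buffer or to stay silent. The decision may depend on the node's label, the time, a random seed shared in advance, the node's own past opportunities and receptions (arrivals, for the source), and past acknowledgments.

\section{Cut-set Bounds and Transmission Strategies}

We index a cut by the set $T\subseteq\{1,\dots,n\}$ of relays on the destination's side. Throughout, $i\notin T$ means $i\in\{0,\dots,n\}\setminus T$. An opportunity \emph{crosses} $T$ if its sender is not in $T$ and one of its receivers is in $T\cup\{d\}$. Let $C(T)$ be the rate of such opportunities, and put
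\[
C=\min_T C(T),\qquad \delta=C-\lambda .
\]
In the Poisson model $C\le1$ and
\[
C(T)=\sum_{i\notin T}C_i(T),\qquad C_i(T)=1-\prod_{j\in T\cup\{d\}}\epsilon_{ij}.
\]

Every delivered packet uses an opportunity that crosses a given minimum cut. So $Q$ grows linearly if $\lambda>C$. In the Poisson model, the same observation shows that $Q$ dominates an $M/M/1$ queue with arrival rate $\lambda$ and service rate $C$. For $\lambda<C$, every uncoded strategy, whatever information it has, therefore satisfies
\begin{equation}\label{eq:mm1}
B\ge \lambda/\delta .
\end{equation}

\begin{theorem}\label{th:ergodic}
In the ergodic model with $\lambda<C$, the random strategy is stable. More precisely, it can be constructed together with a stationary sequence of finite random variables $Z_t$ such that, for every integer $t\ge0$, no buffer exceeds $Z_t$ during $(t,t+1]$. In particular, the buffer sizes are tight over time.
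\end{theorem}

The remaining theorems concern the Poisson model with $0<\lambda<C$. The \emph{line network} has only the links $0\to1\to\dots\to n\to d$, each with success probability $\mu=1-\epsilon$. Its min-cut is $\mu$.

\begin{theorem}\label{th:random}
The random strategy has $B\le c_n\delta^{-(n+1)}$ on every network, where $c_n$ depends only on $n$. On the line network with $\delta\le\mu/4$, it has $B\ge\frac14\left(\frac{\mu}{2\delta}\right)^{n+1}$.
\end{theorem}

\begin{theorem}\label{th:poll}
(a) For each $n$ there is a single ACK-only strategy such that, on every network with $n$ relays,
\[
B\le c/\delta\qquad\text{for all }\lambda<C,
\]
where $c$ depends on the network but not on $\lambda$.

(b) For each network with a unique minimum cut and each $\theta>0$, there is an ACK-only strategy, the same for all $\lambda$, with $\limsup_{\lambda\uparrow C}\delta B\le C+\theta$. By \eqref{eq:mm1}, the optimal ACK-only backlog of such a network is $(1+o(1))C/\delta$.
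\end{theorem}

\begin{theorem}\label{th:exp}
On the line network with $0<\epsilon<1$, every ACK-only strategy has
\[
1+B\ge\left(1-\epsilon^{1/\lambda}\right)^{-\lambda(n+1)} .
\]
\end{theorem}

For comparison, link-level acknowledgments turn the line into $n+1$ exponential queues in tandem, with $B=(n+1)\lambda/\delta$.

The line also explains the difference between Theorems~\ref{th:random} and~\ref{th:poll}. Under the random strategy, node $i$ wastes a fraction $q_{i+1}/q_i$ of its transmissions. That fraction must be $O(\delta)$, so the queues grow by a factor $1/\delta$ per hop. The strategy of Theorem~\ref{th:poll} first \emph{polls} a packet: nodes with short queues get several chances to deliver it. If no acknowledgment follows, a node with a long queue can be almost certain that none of them holds it. A constant ratio between queue lengths then suffices. Letting downstream nodes go first is familiar from ExOR \cite{ExOR}, which uses link measurements and reception maps carried in headers. Here the order comes from each node's own queue length.

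\section{Proof Preliminaries}

For $T\subseteq\{0,\dots,n\}$, call an undelivered packet \emph{fresh for $T$} if no node of $T$ holds it. Let $M_T$ count these packets and let $U_T=Q-M_T$. Then $M_\emptyset=Q$, and $M_T=0$ if $0\in T$. For a set $T$ of relays, $M_T$ rises by one at each arrival. It falls by one when a fresh packet is sent at an opportunity crossing $T$, and otherwise does not change. Each event changes each of $Q$, $q_i$ and $U_T$ by at most one.

Given constants $0=a_0<a_1<\dots<a_{n+1}$, define
\[
F_T=M_T+a_{|T|},\qquad F^*=\max_{T\subseteq\{0,\dots,n\}}F_T\ \ge\ \max(Q,a_{n+1}).
\]
The $M_T$ are the exponents in the Lyapunov function of \cite{SH}, and $F^*$ arises from that function by replacing a sum of exponentials with its largest term.

\begin{lemma}\label{lem:gap}
Let $T$ be a set of $k$ relays with $F_T\ge F^*-H$. Then $U_T\le a_k+H$, and every $i\notin T$ holds at least $a_{k+1}-a_k-H$ packets that are fresh for $T$.
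\end{lemma}

\begin{proof}
We have $U_T-a_k=F_\emptyset-F_T\le H$. Node $i$ holds $M_T-M_{T\cup\{i\}}$ fresh packets, and this equals $a_{k+1}-a_k-(F_{T\cup\{i\}}-F_T)$.
\end{proof}

In the Poisson model, the \emph{drift} of a function of the state is its expected rate of change given the past. Events occur at total rate at most $n+2$, and our functions grow at most quadratically. Their expected increments are therefore the time integrals of their expected drifts.

\section{Proofs for the Line Network}

\subsection{The Lower Bound in Theorem~\ref{th:random}}

On the line the buffers are nested, so $(q_0,\dots,q_n)$ is an irreducible Markov chain. It is positive recurrent by \cite[Theorem 1]{SH}, or by Section~\ref{sec:upper}, and $B$ is at least the stationary mean of $q_0$. Work in the stationary law and put $\gamma=\delta/\mu\le1/4$.

For $i<n$ let $r_i=q_{i+1}/q_i$, with $0/0=1$. New packets cross every link at mean rate $\lambda$. Hence $\E r_i=\gamma$ and $\Prob(q_n=0)=\gamma$. The variable $q_n$ rises at rate at most $\mu$ and, when positive, falls at rate $\mu$. Balancing the crossings between $k$ and $k+1$ gives $\Prob(q_n=k+1)\le\Prob(q_n=k)\le\gamma$. Thus
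\[
\Prob\left(q_n\ge\tfrac1{4\gamma}\right)\ge1-\gamma\left\lceil\tfrac1{4\gamma}\right\rceil\ge\tfrac12 .
\]
Since $q_n=q_0r_0\cdots r_{n-1}$, H\"older's inequality gives
\[
\gamma^n\,\E q_0\ge\left(\E q_n^{1/(n+1)}\right)^{n+1}\ge \frac{2^{-(n+1)}}{4\gamma}.
\]
This is the stated bound. \qed

\subsection{Proof of Theorem~\ref{th:exp}}

The acknowledgments must carry information about the erasures on all $n+1$ links, but each can carry only about $\log Q$ of information.

Assume $B<\infty$ and fix $t$. Let $X$ consist of the strategy's randomness and all arrival and opportunity times. Let $N_i$ count the opportunities of node $i$ in $[0,t]$. The \emph{record} $\mathbf a$ lists, for each of the $N_n$ opportunities of node $n$, the packet acknowledged or a blank. Let $D$ be its number of non-blank entries, and let $P(\cdot\mid X)$ be its conditional probability mass function.

Given $X$ and the earlier entries, the backlog $Q(u-)$ before an opportunity at time $u$ is determined, and the next entry has at most $1+Q(u-)$ possible values. Apply the chain rule for entropy, the unit rate of node $n$'s opportunities, and Jensen's inequality:
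\begin{equation}\label{eq:entropy}
\E\left[-\log P(\mathbf a\mid X)\right]\le\int_0^t\E\log(1+Q(u))\,du\le t\log\left(1+\frac1t\int_0^t\E Q(u)\,du\right).
\end{equation}

Now fix $X$ and a possible record $a$ with $D\ge1$. Run an auxiliary system with the same erasures, in which the nodes hear the acknowledgments listed in $a$ regardless of what $d$ receives. A node stays silent on any history for which its strategy is undefined. If the true record is $a$, the two systems agree. In that case each of the $D$ listed packets crosses every link in the auxiliary system.

In the auxiliary system, the transmissions of node $i$ are determined by the erasures upstream of $i$. Condition on these, and let node $i$ send the listed packet $p$ exactly $k_p$ times, so that $\sum_pk_p\le N_i$. All listed packets cross the link out of $i$ with probability
\[
\prod_p\left(1-\epsilon^{k_p}\right)\le\left(1-\epsilon^{N_i/D}\right)^D,
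\]
because $\log(1-\epsilon^x)$ is increasing and concave. Multiplying over the links yields
\[
-\log P(a\mid X)\ge-D\sum_{i=0}^n\log\left(1-\epsilon^{N_i/D}\right).
\]
Since $B<\infty$, the mean $\E Q(t)$ is bounded along some sequence $t\to\infty$. Along it, $D/t\to\lambda$ and $N_i/t\to1$ in probability. Fatou's lemma and \eqref{eq:entropy} give $\log(1+B)\ge-\lambda(n+1)\log(1-\epsilon^{1/\lambda})$. \qed

\section{Proofs for General Networks: The Random Strategy}

\subsection{Proof of Theorem~\ref{th:ergodic}}

We bound $F^*$ along every sample path by a single queue with stationary input, and then use the backward construction of Loynes \cite{Loynes}.

Choose $\eta\in(0,1)$ with $\lambda<(1-\eta)C$. Attach an independent uniform variable $\xi\in(0,1)$ to each opportunity. The enlarged environment is still stationary and ergodic. Realize the choice of a node $i$ with a nonempty buffer as follows. Call a relay set $T\not\ni i$ \emph{light} if at most a fraction $\eta2^{-n}$ of the buffer fails to be fresh for $T$. List first all packets that fail to be fresh for some light set; they form at most a fraction $\eta$ of the buffer. Send the packet in position $\lceil\xi\cdot\text{buffer size}\rceil$. This choice is uniform. If $\xi>\eta$, the packet is fresh for every light set.

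Let $G(t)$ count the opportunities at times up to $t$ whose largest delay has not expired before $t$. By stationarity and the finite-mean assumption, $G(t)$ has finite mean. Each discrepancy between a node's buffer and the set of undelivered packets it is counted as holding is due to such an opportunity. So these sets differ in at most $G(t)$ packets.

For integers $t$ and $L\ge1$, let $A_t$ count the arrivals in $(t,t+L]$. Let $N_{T,t}$ count the opportunities in that interval that cross $T$ and have $\xi>\eta$. By the $L^1$ ergodic theorem, we can fix $L$ with $\E\min_TN_{T,t}>\lambda L$. Call $t$ \emph{good} if $G(t)$ plus the number of events in $(t,t+L]$ is at most $H$. Fix $H$ so large that
\[
Y_t=A_t-\mathbf 1\{t\text{ good}\}\min_TN_{T,t}
\]
has negative mean. Define the constants in $F^*$ by $a_{k+1}=(1+2^n/\eta)(a_k+3H)$. We claim that $X(t)=F^*(t)-a_{n+1}$ satisfies
\begin{equation}\label{eq:lindley}
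X(t+L)\le\left(X(t)+Y_t\right)^+ .
\end{equation}

Let $t\ge0$. If $t$ is not good, \eqref{eq:lindley} holds because no $F_T$ rises by more than $A_t$. If $t$ is good, there are three cases for $T$.
\begin{itemize}
\item If $0\in T$, then $F_T\le a_{n+1}$ at all times.
\item If $F_T(t)<F^*(t)-H$, then $F_T(t+L)\le F^*(t)+A_t-H\le F^*(t)+Y_t$.
\item Otherwise Lemma~\ref{lem:gap} applies at time $t$, with $k=|T|$. Throughout the interval, the buffer of each $i\notin T$ contains at least $a_{k+1}-a_k-3H$ fresh packets and at most $a_k+3H$ others. So $T$ stays light for all these nodes, and $F_T(t+L)\le F_T(t)+A_t-N_{T,t}\le F^*(t)+Y_t$.
\end{itemize}
This proves \eqref{eq:lindley} for $t\ge0$. It also holds for negative $t$ if we set $X=0$ before time $0$. Indeed, for $-L<t<0$ we have $X(t+L)\le A_t$, and if $t$ is good then $Q(t+L)\le H$, which forces $X(t+L)=0$.

Iteration gives
\[
X(t)\le S_t:=\sup_{m\ge0}\sum_{j=1}^mY_{t-jL}.
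\]
For each $r\in\{0,\dots,L-1\}$, the averages $m^{-1}\sum_{j\le m}Y_{t-r-jL}$ converge by Birkhoff's theorem. The mean of these $L$ limits is $\E Y_0<0$. Hence at least one $S_{t-r}$ is finite, almost surely. Every buffer has size at most $Q+G$, so we may take
\[
Z_t=a_{n+1}+\min_{0\le r<L}S_{t-r}+G(t)+\#\{\text{events in }(t-L,t+1]\}.
\]
This sequence is stationary and finite. \qed

\subsection{The Upper Bound in Theorem~\ref{th:random}}\label{sec:upper}

Put $H=2^{n+1}(n+2)/\delta$ and $a_k=2H(8/\delta)^{k-1}$ for $k\ge1$. Smooth the maximum $F^*$ in the standard way \cite{Nesterov}:
\[
\Psi=\max_p\Big\{\sum_Tp_TF_T-\frac H2\sum_Tp_T^2\Big\},
\]
where $p$ ranges over probability vectors. Then $F^*-H/2\le\Psi\le F^*$. The gradient of $\Psi$ with respect to $(F_T)$ is the maximizer $p$. It is the Euclidean projection of $F/H$ onto the simplex, so it is $1/H$-Lipschitz. The optimality conditions show that $p_T>0$ implies $F_T\ge F^*-H$.

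Suppose $\Psi>a_{n+1}+H$ and $p_T>0$. Then $T$ is a set of relays, and Lemma~\ref{lem:gap} applies. If $T=\emptyset$, every buffer is nonempty and all packets are fresh. If $|T|=k\ge1$, the fraction of packets at $i\notin T$ that are not fresh is at most
\[
\frac{a_k+H}{a_{k+1}-a_k-H}\le\frac{3/2}{8/\delta-3/2}\le\frac\delta4 .
\]
In both cases $F_T$ has drift at most $\lambda-(1-\delta/4)C\le-3\delta/4$. An event changes at most $2^n$ coordinates, each by one. So $\Psi$ has drift at most
\[
-\frac{3\delta}4+\frac{(n+2)2^n}{2H}=-\frac\delta2 .
\]

Let $X=(\Psi-a_{n+1}-H)^+$. The jumps of $\Psi$ are at most one, so $X^2$ has drift at most $-\delta X+n+2$ in every state. The time average of $\E X$ is therefore at most $(n+2)/\delta$. Since $Q\le X+a_{n+1}+2H$, the bound follows. \qed

\section{Proofs for General Networks: The Polling Strategy}

We first assume that the nodes know a number $\mu_0\in(0,1]$ with $\mu_0\le\mu_{ij}$ for every link that ends at $d$ or at a node with a path to $d$. Section~\ref{sec:learn} removes this assumption. Set
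\[
J=3(n+1),\qquad \pi=\mu_0^{(n+1)^2},\qquad\sigma=\frac{\pi}{32(n+1)^3},
\]
and fix an integer $K\ge16\sigma^{-J-1}$. In particular, $K\ge16(n+1)$.

\subsection{Description of the Strategy}

The \emph{rank} of a packet number is its position in the increasing list of positive integers not yet acknowledged. Every node can compute ranks. The numbers of rank at most $Q$ belong to the packets now in the network, and the others to packets that have not yet arrived.

\emph{Polls.} For each \emph{level} $\ell\ge0$, put $R_\ell=(\ell+n+2)^2$ and divide time into \emph{windows} of length $w_\ell=R_\ell^3$. At the start of each such window, the shared seed supplies $16(n+1)K^Jw_\ell$ independent draws. A draw consists of a uniform rank in $\{1,\dots,K^{\ell+J}\}$ and an independent uniform label in $\{0,\dots,n\}$. Draws are processed one at a time, lower levels first.

A draw opens a level-$\ell$ poll of the number with that rank, unless the rank is below $K^\ell/4$ or that number is already being polled. The poll occupies $R_\ell^J$ consecutive level-$\ell$ windows. It closes early if the packet is acknowledged or its rank falls below $K^\ell/4$. Each number is affected by finitely many levels, and all nodes know which polls are open.

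\emph{Heights and owners.} Write $R=R_\ell$ and number the windows of a poll $v=1,\dots,R^J$. For $v<R^J$, write $v=R^h(aR+r)$ with $1\le r<R$. This window has \emph{height} $h$, and its \emph{owner} is node $r\bmod(n+1)$. The last window has height $J$ and is owned by the label that was drawn.

\emph{Tickets.} During a window of height $h$, its owner $i$ has a \emph{ticket} for the polled packet if it holds the packet, has not yet sent it in this window, and its current queue satisfies
\begin{equation}\label{eq:ticket}
q_i\le K^{\ell-J+h}\quad\text{if }h<J,\qquad\qquad K^\ell\le q_i<K^{\ell+1}\quad\text{if }h=J .
\end{equation}
Packets are sent only with tickets.

\emph{Transmissions.} Each opportunity independently gets at most one \emph{mark}. The mark $(\rho,h)\in\{0,\dots,J-1\}^2$ has probability $\sigma^{h+1}$; these probabilities sum to less than one. At an opportunity marked $(\rho,h)$, the node looks at its tickets of height $h$ whose level is $\rho$ modulo $J$. It uses one of the highest level, and among those the most recently opened poll. If there is no such ticket, or no mark, it uses any ticket of height $J$. Failing that, it stays silent.

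\subsection{Polling Almost Eliminates Waste}

Let $\cT$ be the family of relay sets $T$ in which every node has a path to $d$ inside $T\cup\{d\}$. It contains $\emptyset$. The \emph{boundary} of $T$ is $\partial T=\{i\notin T:C_i(T)>0\}$. If $T\in\cT$ and $i\in\partial T$ is a relay, then $T\cup\{i\}\in\cT$.

Say that $T$ is \emph{served} if every $i\in\partial T$ has a ticket of height $J$ and all its tickets are for packets fresh for $T$. The drift of $M_T$ is then exactly $\lambda-C(T)$. For an integer $g$, say that $T$ has a \emph{$g$-gap} if
\[
U_T\le\tfrac12K^g,\qquad q_i\ge2K^{g+1}\ \ (i\in\partial T),\qquad Q\le\tfrac12K^{g+J}.
\]
Let $\tau_g=R_{g+J}^{J+3}$. This is the duration of a poll of level $g+J$, and it is polynomial in $g$.

\begin{lemma}\label{lem:poll}
There are $c>0$ and $g_0\ge0$, depending only on $n$, $\mu_0$ and $K$, with the following property. For any initial buffers, $T\in\cT$, $g\ge g_0$ and $t\ge\tau_g$,
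\[
\Prob(\text{at time $t$, the set $T$ has a $g$-gap and is not served})\le e^{-cg^2}.
\]
\end{lemma}

\begin{proof}
Call an event negligible if its probability is at most $e^{-cg^2}$ for large $g$. We discard polynomially many negligible events, and their union is negligible with a smaller $c$. Each estimate is a Chernoff bound for a Poisson variable or for a sum of indicators with bounded conditional probabilities. Some estimates need a condition on the state at the time of the draws. The discarded event is then that the condition holds at that time and the count is atypical, so we never condition on the future.

Discard the event that $[t-\tau_g,t]$ contains more than $K^g/2$ events. A $g$-gap at time $t$ then implies, throughout this interval,
\begin{equation}\label{eq:through}
U_T\le K^g,\qquad q_i\ge K^{g+1}\ \ (i\in\partial T),\qquad Q\le K^{g+J}.
\end{equation}
By the rank rule, every poll of a packet in the network has level at most $g+J$. The number of such polls open at any moment is therefore polynomial in $g$. By \eqref{eq:ticket}, tickets of boundary nodes have level at least $g+1$.

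Fix $\ell\in\{g+1,\dots,g+J\}$ and write $R=R_\ell$, $w=w_\ell$. Windows below are of level $\ell$. Let $t_0\ge t-\tau_g$ be the opening time of the level-$\ell$ polls whose last window contains $t$.

\medskip\noindent\emph{Step 1: if $i\in\partial T$ and $K^\ell\le q_i(t)<K^{\ell+1}$, then $i$ has a ticket of height $J$ at time $t$.}

Call a packet \emph{suitable} at time $t_0$ if $i$ holds it, its rank lies in $[K^\ell/2,K^{\ell+J}]$, it is not being polled, and no node $j$ with $q_j\le2K^{\ell-1}$ holds it. Before each level-$\ell$ draw at time $t_0$, the number of suitable packets is at least
\[
K^\ell-\tfrac12K^g-\tfrac12K^\ell-2(n+1)K^{\ell-1}-\mathrm{poly}(g)\ \ge\ \tfrac14K^\ell .
\]
Each draw thus selects a suitable packet and the label $i$ with conditional probability at least $1/(4(n+1)K^J)$. Outside a negligible event, at least $3w$ draws do so.

Up to time $t$, the ranks of these packets stay above $K^\ell/4$, and the queues of their holders stay above $K^{\ell-1}$. By \eqref{eq:ticket}, nobody sends them before the last window, so all these polls reach it. Outside a negligible event, $i$ has at most $2w$ opportunities in that window. One of its tickets is therefore unused at time $t$.

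\medskip\noindent\emph{Step 2: every level-$\ell$ ticket of a boundary node at time $t$ is for a fresh packet.}

Put $k=g+J-\ell\in\{0,\dots,J-1\}$. By \eqref{eq:through}, all nodes of $T$ satisfy \eqref{eq:ticket} at height $k$, while boundary nodes can satisfy it only at heights above $k$. Call a level-$\ell$ poll \emph{recent} if it opened in $[t_0,t]$. Every level-$\ell$ poll open at time $t$ is recent.

The windows of height above $k$ cut a recent poll into \emph{stretches} of $R^{k+1}-1$ windows. A stretch contains $R-1$ windows of height $k$. The $r$th is at position $rR^k$ and is owned by $r\bmod(n+1)$. No boundary node sends the packet during a stretch, so it cannot enter $T$ from outside. Call a stretch \emph{loaded} if, at its start, the poll is open and a node of $T$ holds the packet. We show that a loaded stretch always closes its poll.

Fix a tree of links directed toward $d$ that spans $T\cup\{d\}$. Each window of a poll carries at most one transmission of its packet. We may therefore assign an independent set of receivers to each pair of a poll and a window in advance, without changing the law of the process. Divide the height-$k$ windows of a stretch into consecutive \emph{groups} of $(n+1)^2$, ignoring a remainder. A group is \emph{lucky} if, in each of its windows owned by a node of $T$, the assigned receivers include that node's parent in the tree. Given the history up to the start of their stretches, groups are lucky independently, each with probability at least $\pi$. If the nodes of $T$ use all their tickets in a lucky group, a packet held in $T$ advances along the tree at least once in every $n+1$ of the group's windows, and so is delivered.

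Let $b=4(n+1)\sigma^{k+2}w$. Outside a negligible event, the following hold for each window that starts in $[t_0,t]$.
\begin{enumerate}
\item[(i)] The number of level-$\ell$ draws at its start that select a packet held in $T$, plus the number of opportunities in the preceding window marked $(\ell\bmod J,h)$ with $h>k$, is at most $b$.
\item[(ii)] Consider the first $\lfloor b\rfloor$ loaded stretches that start with this window, or all of them if there are fewer. Each contains a lucky group. For each $a$, at most $2b(1-\pi)^a+R$ of them have no lucky group among their first $a$ groups.
\item[(iii)] Each node has at least $\sigma^{k+1}w/2$ opportunities marked $(\ell\bmod J,k)$ in the window.
\end{enumerate}
For (i), the two counts are dominated by variables with means at most $16(n+1)w/K\le(n+1)\sigma^{k+2}w$ and $2(n+1)\sigma^{k+2}w$. For (ii), use $R\ge g^2$ and the fact that a binomial variable of mean at most $m$ exceeds $2m+R$ with probability at most $2^{-R}$.

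We claim, by induction over the windows from $t_0$ that end by time $t$, that the nodes of $T$ use every height-$k$ ticket of a recent poll, unless the poll closes first. Suppose this holds for all earlier windows. Then a loaded stretch has closed its poll once it has completed a lucky group. We carry along the assertion that at most $b$ loaded stretches start with each window. By (ii), every loaded stretch completed so far has closed its poll.

A loaded stretch that starts with the current window therefore arises in one of two ways. Its poll may have just opened. Otherwise the previous stretch was not loaded, and the packet entered $T$ in the preceding window, whose height lies strictly between $k$ and $J$. By (i), at most $b$ loaded stretches start now.

Every recent height-$k$ ticket of a node of $T$ belongs to a loaded stretch. If the current window is the $r$th height-$k$ window of that stretch, then $r$ determines when the stretch started. By (ii), the number of these tickets is at most
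\[
\sum_{r=1}^{R-1}\left(2b(1-\pi)^{\lfloor(r-1)/(n+1)^2\rfloor}+R\right)
\le\frac{2b(n+1)^2}{\pi}+R^2
=\frac{\sigma^{k+1}w}4+\frac wR<\frac{\sigma^{k+1}w}2
\]
for large $g$. They are all available from the start of the window. They also have first priority under the mark $(\ell\bmod J,k)$, because no packet in the network has a poll of level $\ell+J$ or more. By (iii) they are all used, which completes the induction.

Finally, let $i\in\partial T$ have a level-$\ell$ ticket at time $t$. Its window has height above $k$ and directly follows a completed stretch. The poll is still open, so that stretch was not loaded, and no node of $T$ held the packet when it ended. Since then only $i$ has been allowed to send the packet, and it has not done so. The packet is fresh.

\medskip
A union bound over $\ell$ and $i$ completes the proof.
\end{proof}

\subsection{General Lyapunov Function}

We need a smooth maximum of the $M_T$ whose offsets are proportional to the backlog. Put $\alpha_k=K^{3k-J}$ for $0\le k\le n+1$, so that $\alpha_n=K^{-3}$ and $\alpha_{n+1}=1$. For nonzero $y\in[0,\infty)^{\cT}$, define $\Phi(y)>0$ by
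\begin{equation}\label{eq:phi}
\sum_{T\in\cT}z_T^3=\alpha_0^3,\qquad z_T=\left(\frac{y_T}{\Phi}-1+\alpha_{|T|}\right)^+,
\end{equation}
and set $\Phi(0)=0$. As a function of $\Phi$, the sum decreases from infinity to zero, with negative derivative wherever it is positive. So $\Phi$ is well defined, homogeneous of degree one, and twice continuously differentiable away from the origin. The Hessian of $\Phi^2$ is homogeneous of degree zero, and hence bounded.

Evaluate $\Phi$ at $y=(M_T)$, and call $T$ \emph{active} if $z_T>0$. For $Q>0$, some set is active, and \eqref{eq:phi} gives
\begin{equation}\label{eq:active}
M_T\le(1-\alpha_{|T|}+\alpha_0)\Phi\ \text{ for all }T\in\cT,\qquad M_T>(1-\alpha_{|T|})\Phi\ \text{ for active }T .
\end{equation}
In particular $(1-K^{-3})\Phi\le Q\le\Phi$. The derivatives $p_T=\partial\Phi/\partial y_T$ are a common positive multiple of the $z_T^2$. Euler's identity $\sum_Tp_TM_T=\Phi$ gives $1\le\sum_Tp_T\le2$.

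Every active set has a gap. To see this, let $T$ be active with $|T|=k$, and choose $g$ with $K^{g-1}<2\alpha_k\Phi\le K^g$. Then $K^g\le\Phi\le K^{g+J}/2$ and $U_T\le\alpha_k\Phi\le K^g/2$. For a relay $i\in\partial T$, \eqref{eq:active} yields
\[
q_i\ge M_T-M_{T\cup\{i\}}\ge(\alpha_{k+1}-\alpha_k-\alpha_0)\Phi\ge\tfrac12\alpha_{k+1}\Phi>\tfrac14K^{g+2}\ge2K^{g+1}.
\]
The source obeys the same bound, since $q_0\ge\Phi/2\ge\alpha_{k+1}\Phi/2$.

\begin{lemma}\label{lem:drift}
There is a constant $c_*$, depending only on $n$, $\mu_0$ and $K$, such that for any initial buffers and all $t$,
\[
\E Q(t)^2+2\delta\int_0^t\E Q(u)\,du\le\tfrac54Q(0)^2+c_*(1+t).
\]
\end{lemma}

\begin{proof}
Let $\mathcal E$ be the event that some active set is not served. The drift of $M_T$ is at most $-\delta$ when $T$ is served, and is always at most $\lambda\le1-\delta$. By Taylor's formula, the drift of $\Phi^2$ is at most
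\begin{equation}\label{eq:drift}
-2\delta\Phi+4\Phi\mathbf 1_{\mathcal E}+c_1,
\end{equation}
where $c_1$ bounds the second-order contribution.

At time $u$, split $\mathcal E$ according to the unserved active set and its value of $g$. Values $g<g_0$ contribute at most $K^{g_0+J}$ to $\E[\Phi\mathbf 1_{\mathcal E}]$. By Lemma~\ref{lem:poll}, values $g\ge g_0$ with $\tau_g\le u$ contribute at most
\begin{equation}\label{eq:series}
2^n\sum_{g\ge g_0}K^{g+J}e^{-cg^2}<\infty .
\end{equation}
The remaining values have $u<\tau_g$ and $K^g\le2Q(u)$, which imply $u^2\le c_2Q(u)$ for a constant $c_2$. Now $Q(u)-Q(0)$ is bounded by a Poisson variable of mean at most $u$. Splitting the integral at a large multiple of $1+\sqrt{Q(0)}$ and using the Poisson tail beyond it gives
\[
\int_0^\infty\E\left[\Phi(u)\mathbf 1\{u^2\le c_2Q(u)\}\right]du=O\left(1+Q(0)^{3/2}\right).
\]
Integrate \eqref{eq:drift}, and use $Q\le\Phi$ and $\Phi(0)^2\le1.1\,Q(0)^2$.
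\end{proof}

Starting from an empty network, Lemma~\ref{lem:drift} gives $B\le c_*/(2\delta)$.

\subsection{Proof of Theorem~\ref{th:poll}(b)}

Take $\mu_0$ to be the smallest positive $\mu_{ij}$, and let $T^*$ be the unique minimum cut. Removing from $T^*$ its nodes that have no path to $d$ inside $T^*\cup\{d\}$ cannot increase its capacity. Hence $T^*\in\cT$. Choose $\kappa>0$ with $C(T)\ge C+\kappa$ for all $T\ne T^*$, and put
\[
r=\sum_{T\ne T^*}p_T,\qquad\beta=1-\alpha_{|T^*|}+\alpha_0\ge1-K^{-3}.
\]
Since $C(T)\le n+1$, the argument for \eqref{eq:drift} also bounds the drift of $\Phi^2$ by
\[
-2\delta\Phi-2\kappa r\Phi+\Gamma+4(n+1)\Phi\mathbf 1_{\mathcal E},
\]
where $\Gamma\le c_1$ is the second-order contribution.

At a point with $r=0$, all terms of \eqref{eq:phi} other than that of $T^*$ vanish to second order. There $\Phi^2$ has the same Hessian as $(y_{T^*}/\beta)^2$. The coordinate $M_{T^*}$ jumps by $\pm1$ at total rate at most $2C$. By homogeneity and compactness of $\{\Phi=1\}$, there are thus $r_0>0$ and $x$ such that $\Gamma\le2C/\beta^2+\theta/2$ whenever $r\le r_0$ and $\Phi\ge x$. Enlarge $x$ so that $2\kappa r_0x\ge c_1$. Then
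\[
-2\kappa r\Phi+\Gamma\le2C/\beta^2+\theta/2\qquad\text{whenever }\Phi\ge x .
\]
Because \eqref{eq:series} converges, we can enlarge $x$ again so that the long-run average of $4(n+1)\E[\Phi\mathbf 1_{\mathcal E}\mathbf 1\{\Phi\ge x\}]$ is at most $\theta/2$. None of these choices depends on $\lambda$.

By comparison with the $M/M/1$ queue, the long-run fraction of time with $\Phi<x$ is at most $(x+1)\delta/C$. Averaging the drift over time now gives
\[
2\delta B\le2C/\beta^2+\theta+O(\delta).
\]
It remains to have chosen $K$ so large that $C/\beta^2\le C+\theta/2$. \qed

\subsection{Proof of Theorem~\ref{th:poll}(a)}\label{sec:learn}

The nodes will agree on a value of $\mu_0$ through occasional tests, using only data packets and acknowledgments.

Let $Z$ be the set of relays that can never hold an undelivered packet. They never transmit. A node outside $Z$ with a link into $Z$ must have $\mu_{id}=1$. Deleting all links incident to $Z$ thus leaves the process unchanged and replaces each $C(T)$ by $C(T\cup Z)$, so it preserves $C$. In the analysis we assume this has been done.

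A \emph{trial} uses one packet that the source has never sent; if it has none, the trial is silent. No other packet is sent during a trial. There are $2(n+1)$ rounds, each with one unit-length slot per node. A node that takes part and holds the packet sends it at its first opportunity, if any, in its slot. All nodes take part in the first $n+1$ rounds. In the remaining rounds, a node takes part only if it \emph{objects}, as specified below, or has heard the packet during those remaining rounds.

For a link $(i,j)$, let $\nu_{ij}$ be the probability that $j$ receives the packet in the slot of $i$ in round $n+1$. Any chosen slots contain no opportunity with positive probability, and the packet can reach $i$ undelivered along a path of at most $n$ links. Hence $0<\nu_{ij}\le\mu_{ij}$. Likewise, if a node with a path to $d$ objects, then an acknowledgment occurs in the second half with probability bounded away from zero. If no such node objects, none occurs. Let $\nu$ be the least $\nu_{ij}$ over links ending at $d$ or at a node with a path to $d$.

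The strategy runs in epochs $m=1,2,\dots$, each with four parts.
\begin{enumerate}
\item All nodes are silent for time $m^5$, so that unsent packets collect at the source.
\item There are $m^3$ trials without objections. Each node $j$ records the empirical frequencies of the events defining $\nu_{ij}$. The source does this for $j=d$ from the acknowledgments.
\item For $a=1,\dots,m$ there are $m^3$ trials in which a node objects if one of its nonzero frequencies is below $2^{-a}$. Take the first $a$ with no second-half acknowledgment, or $a=m$ if there is none. Every node sets $\mu_0=2^{-a-1}$.
\item For one unit of time, nodes send only the oldest undelivered packet. Then the polling strategy is started afresh and run for time $2^m$, with this $\mu_0$ and the least permitted $K$.
\end{enumerate}
The unit of time in the last part ensures that every packet is eventually delivered.

For large $m$, with probability at least $1-e^{-m^2}$, the source has enough unsent packets, all frequencies are within a factor of two of their means, and every objection by a node with a path to $d$ is detected. On this event $\nu/8\le\mu_0\le\nu$. So $\mu_0$ is valid and takes one of finitely many values. Let $c_*$ be the largest corresponding constant in Lemma~\ref{lem:drift}. It does not depend on $\lambda$.

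Let $x_m$ be the mean of $Q^2$ at the end of epoch $m$, and let $I_m$ be the integral of $\E Q$ over its polling phase. If the tests fail, bound $Q$ by the total number of arrivals. By the Cauchy--Schwarz inequality, this event contributes $O(4^me^{-m^2/2})$ to $x_m$ and $I_m$. The part of the epoch before polling lasts $O(m^5)$, so $\E Q^2\le\frac65x_{m-1}+O(m^{10})$ when polling starts. Lemma~\ref{lem:drift} gives
\[
x_m+2\delta I_m\le\tfrac32x_{m-1}+(c_*+o(1))2^m .
\]
It follows that $x_m\le(4c_*+o(1))2^m$ and $I_m\le(2c_*+o(1))2^m/\delta$. The rest of epoch $m$ adds $O(m^52^{m/2})$ to the integral of $\E Q$. Epoch $m$ starts no earlier than time $2^m-2$, so summing over epochs gives $B\le4c_*/\delta$. \qed

\section{Model Discussion and Extensions}

\subsection{Slotted Time, Correlation and Imperfect Feedback}

Slotted time is the case of the ergodic model in which events occur at the integers. With zero delays, the nodes act one after another within a slot, as in the simulations of \cite{SH}. With delays in $(0,1)$, they all choose from the buffers they had at the start of the slot. For Bernoulli arrivals and independent erasures, the numbers of packets held by each subset of nodes form a countable Markov chain, irreducible on the states reachable from the empty one. The tightness in Theorem~\ref{th:ergodic} then implies positive recurrence. This proves the slotted-time conjecture of \cite{SH}.

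Theorem~\ref{th:ergodic} needs no mixing condition. It covers Markov fading, erasures correlated across senders or with the arrivals, and outages of unbounded length. Lost acknowledgments are covered if they are repeated and the resulting delays belong to the environment and have finite mean. The environment may not react to what the nodes send.

\subsection{What Polling Requires}

The polling strategy sends no control packets and adds nothing to the header or the acknowledgment. Unlike the random strategy, it does need the value of $n$, distinct node labels, a common clock and a shared seed. We have analyzed it only in the Poisson model. Its constants are very large, and we have not tried to reduce them. Theorem~\ref{th:exp} shows that exponential growth in $n$ cannot be avoided.

\section{Conclusion}

Acknowledgments from the destination let an uncoded network reach its min-cut in any stationary ergodic environment with finite mean delays. In the Poisson model they also suffice for the optimal backlog order $1/(C-\lambda)$, where random selection can need $(C-\lambda)^{-(n+1)}$. When the minimum cut is unique, full knowledge of the buffers would not improve the leading constant. The optimal constant for networks with several minimum cuts remains open, as does the best joint dependence on the load and the number of relays.

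\end{document}
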